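\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ex}{\mathrm{Ex}}

\begin{document}

\title{A Short Proof of the Hilbert-Schmidt Estimate\\ for Fermionic 2-Body Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christiansen showed that $\|\gamma_2^\Psi\|_{\HS}\le\sqrt5N$ for the 2-body operator of any state $\Psi$ of $N$ fermions. We give a short proof, with $\sqrt3$ in place of $\sqrt5$, based on the fact that exchanging two pairs of particles is an even permutation.

One further proposition gives the optimal bound $\|\gamma_2^\Psi\|_{\HS}\le\sqrt{2N(N-1)}$, which was conjectured by Carlen-Lieb-Reuvers. Christiansen's estimate for the truncated 2-body operator follows from this, also with a smaller constant.
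\end{abstract}

\section{Introduction}

Fix an orthonormal basis $(u_x)$ of a separable Hilbert space $\h$. A fermionic $N$-particle state is a unit vector $\Psi\in\bigwedge^N\h\subset\h^{\otimes N}$, which we regard as an antisymmetric function $\Psi(x_1,\dots,x_N)$ of $N$ indices. Its \emph{1- and 2-body operators} $\gamma_1=\gamma_1^\Psi$ and $\gamma_2=\gamma_2^\Psi$ act on $\h$ and $\h\otimes\h$ and have the kernels
\begin{equation}
\gamma_1(x;y)=N\sum_R\Psi(x,R)\overline{\Psi(y,R)},\qquad
\gamma_2(p;q)=N(N-1)\sum_R\Psi(p,R)\overline{\Psi(q,R)}.
\end{equation}
Throughout, $x,y,z$ are single indices, $p,q$ are ordered pairs of indices, and $R$ collects the remaining variables. Both operators are non-negative, with traces $N$ and $N(N-1)$, and the range of $\gamma_2$ lies in $\bigwedge^2\h$. If $B$ is a bounded operator on $\h\otimes\h$ and $B_{ij}$ denotes its action on the variables $i\ne j$, then
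\begin{equation}\label{eq:expectation}
\tr(B\gamma_2)=N(N-1)\langle\Psi,B_{ij}\Psi\rangle .
\end{equation}

We will need the Pauli principle and the bound of Yang \cite{Yang}, namely
\begin{equation}\label{eq:classical}
\gamma_1\le1,\qquad\gamma_2\le N.
\end{equation}
Let us recall the usual proofs, as given in \cite{Chr24}. The annihilation operator, defined by $(c(\varphi)\Psi)(R)=\sqrt N\sum_x\overline{\varphi(x)}\Psi(x,R)$, has norm at most $\|\varphi\|$ because $\{c(\varphi),c^*(\varphi)\}=\|\varphi\|^2$. Hence $\langle\varphi,\gamma_1\varphi\rangle=\|c(\varphi)\Psi\|^2\le\|\varphi\|^2$, and for $\Phi=\sum_xu_x\otimes\varphi_x$
\begin{equation}
\langle\Phi,\gamma_2\Phi\rangle^{1/2}=\Big\|\sum_xc(\varphi_x)c(u_x)\Psi\Big\|\le\sum_x\|\varphi_x\|\,\|c(u_x)\Psi\|\le\sqrt N\,\|\Phi\| .
\end{equation}

Yang's bound and the value of the trace only give $\|\gamma_2\|_{\HS}\le N^{3/2}$. The correct order was found by Christiansen:

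\begin{thm*}[Christiansen \cite{Chr24}]
Every normalized $\Psi\in\bigwedge^N\h$ satisfies $\|\gamma_2^\Psi\|_{\HS}\le\sqrt5N$.
\end{thm*}

His proof tests $\gamma_2$ against a general Hilbert-Schmidt operator, which leads to cubic polynomials in creation and annihilation operators. Following Bell \cite{Bell}, he passes to the anticommutators of these with their adjoints, computes them, and estimates the resulting quartic terms. The only other proof of an $O(N)$ bound that we know of is due to Visconti \cite{Visconti}. It treats all $k$-body operators, with unspecified constants, through a combinatorial analysis of the expansion of $\Psi$ in Slater states.

\subsection{Main Results}

Our first aim is a simpler proof of Christiansen's theorem, which we obtain in the following form:

\begin{thm}\label{thm:simple}
Let $N\in\mathbb N$ and let $\Psi\in\bigwedge^N\h$ be normalized. Then
\[
\|\gamma_2^\Psi\|_{\HS}\le\sqrt3\,N .
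\]
\end{thm}

We keep the opening Cauchy-Schwarz step of \cite{Chr24}, but need neither Bell's argument nor the anticommutator computation. In terms of wave functions, that step produces a single cross term. Summed in a different order, this term is minus the expectation of the operator which exchanges two \emph{pairs} of variables. A fermionic wave function is symmetric under exchanges of pairs, and this prevents the expectation from being more than slightly negative.

The argument loses so little that it also leads to the best constant:

\begin{thm}\label{thm:sharp}
Let $N\in\mathbb N$ and let $\Psi\in\bigwedge^N\h$ be normalized. Then
\[
\|\gamma_2^\Psi\|_{\HS}\le\sqrt{2N(N-1)} .
\]
For $N\ge3$, equality holds if and only if $\Psi$ is a Slater state.
\end{thm}

This inequality is Conjecture 2.5 of Carlen-Lieb-Reuvers \cite{CLR}, which to our knowledge has remained open. As they observed, it implies their Conjecture 2.4, that Slater states minimize the entropy of $\overline\gamma_2=\gamma_2/(N(N-1))$. Indeed, for $N\ge2$ Jensen's inequality gives
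\begin{equation}
-\tr(\overline\gamma_2\log\overline\gamma_2)\ge-\log\tr(\overline\gamma_2^{\,2})\ge\log\binom N2 .
\end{equation}

\subsubsection*{Truncated 2-Body Operators}

Let $\Ex$ exchange the two factors of $\h\otimes\h$. The truncated operator
\begin{equation}
\gamma_2^{\Psi,T}=\gamma_2-(1-\Ex)\,\gamma_1\otimes\gamma_1
\end{equation}
is the error in the Hartree-Fock approximation of $\gamma_2$, and estimates of it in terms of $\gamma_1(1-\gamma_1)$ go back to Bach \cite{Bach}. The second theorem of \cite{Chr24} states that $\|\gamma_2^{\Psi,T}\|_{\HS}^2\le5N\tr(\gamma_1(1-\gamma_1))$. It turns out that this is a consequence of Theorem \ref{thm:sharp}:

\begin{thm}\label{thm:truncated}
Let $N\in\mathbb N$ and let $\Psi\in\bigwedge^N\h$ be normalized. Then
\[
\|\gamma_2^{\Psi,T}\|_{\HS}\le\sqrt{(4N-2)\tr\big(\gamma_1^\Psi(1-\gamma_1^\Psi)\big)} .
\]
\end{thm}

\section{Proof of the Theorems}

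For $N=1$ we have $\gamma_2=0$, and for $N=2$ we have $\gamma_2=2|\Psi\rangle\langle\Psi|$. In Theorems \ref{thm:simple} and \ref{thm:sharp} we may therefore take $N\ge3$.

We begin with Theorem \ref{thm:simple} and write $A=\gamma_2$. By \eqref{eq:expectation}, $\tr A^2=N\langle\Psi,\sum_{j=2}^NA_{1j}\Psi\rangle$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:CS}
(\tr A^2)^2\le N^2\Big\|\sum_{j=2}^NA_{1j}\Psi\Big\|^2
=N\tr A^3+N^2(N-1)(N-2)\langle A_{12}\Psi,A_{13}\Psi\rangle .
\end{equation}
Here we used \eqref{eq:expectation} with $B=A^2$ for the diagonal terms, and that all cross terms are equal by the antisymmetry of $\Psi$.

Let $U$ exchange the first two pairs of variables, $(UF)(p,q,R)=F(q,p,R)$. The cross term is expressed through $U$ as follows:

\begin{prop}\label{prop:identity}
Define $F_x\in\bigwedge^2\h\otimes\bigwedge^{N-1}\h$ by $F_x(p,q,R)=\sum_yA(p;x,y)\Psi(y,q,R)$. Then
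\[
\langle A_{12}\Psi,A_{13}\Psi\rangle=-\sum_x\langle F_x,UF_x\rangle,\qquad
N\sum_x\|F_x\|^2=\tr\big(A(1\otimes\gamma_1)A\big).
\]
\end{prop}

\begin{proof}
Since $\Psi$ is antisymmetric,
\begin{align*}
(A_{12}\Psi)(x,y,z,R)&=\sum_pA(x,y;p)\Psi(z,p,R),\\
(A_{13}\Psi)(x,y,z,R)&=-\sum_qA(x,z;q)\Psi(y,q,R).
\end{align*}
The sum defining their inner product converges absolutely, as $A$ and $\Psi$ are square-summable. We use $A=A^*$ and sum over $y$ and $z$ first:
\[
\langle A_{12}\Psi,A_{13}\Psi\rangle=-\sum_{x,p,q,R}\;
\overline{\sum_zA(q;x,z)\Psi(z,p,R)}\;\sum_yA(p;x,y)\Psi(y,q,R).
\]
The summand is $\overline{F_x(q,p,R)}F_x(p,q,R)$, which proves the first identity. For the second, the definition of $\gamma_1$ gives $N\sum_x\|F_x\|^2=\sum_{p,x,y,z}A(p;x,y)\gamma_1(y;z)A(x,z;p)$.
\end{proof}

It remains to bound $U$ from below, for which we use the familiar positivity of the bosonic symmetrizer:

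\begin{prop}\label{prop:pairs}
If $n\ge2$ and $F\in\bigwedge^2\h\otimes\bigwedge^n\h$, then $-\langle F,UF\rangle\le\frac2{n-1}\|F\|^2$.
\end{prop}

\begin{proof}
Let $m=\lfloor n/2\rfloor\ge\frac{n-1}2$. Group the first $2m+2$ variables into consecutive pairs $p_0,\dots,p_m$, and let $U_j$ exchange $p_0$ and $p_j$. An exchange of two pairs is an even permutation, so $F$ is symmetric in $p_1,\dots,p_m$. Its orthogonal projection onto the functions symmetric in $p_0,\dots,p_m$ is therefore $\frac1{m+1}(F+U_1F+\dots+U_mF)$, and so
\[
0\le\langle F,F+U_1F+\dots+U_mF\rangle=\|F\|^2+m\langle F,UF\rangle.\qedhere
\]
\end{proof}

We insert the two propositions, with $n=N-1$, into \eqref{eq:CS} and use \eqref{eq:classical}:
\begin{equation}
(\tr A^2)^2\le N\tr A^3+2N(N-1)\tr\big(A(1\otimes\gamma_1)A\big)\le3N^2\tr A^2 .
\end{equation}
This proves Theorem \ref{thm:simple}, and with it Christiansen's theorem.\hfill$\square$

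\subsubsection*{Proof of Theorem \ref{thm:sharp}}

We repeat the argument with sharper forms of Proposition \ref{prop:pairs} and of Yang's bound. Let $\Ex_{ij}$ exchange the variables $i$ and $j$, so that $U=\Ex_{13}\Ex_{24}$.

\begin{prop}\label{prop:sharp}
Let $n\ge2$ and let $F\in\bigwedge^2\h\otimes\bigwedge^n\h$ be normalized. Then $s=\langle F,\Ex_{24}F\rangle$ and $d=\langle F,UF\rangle$ satisfy
\[
-d\le\frac2n,\qquad(n-1)d+(n-2)s\le1 .
\]
\end{prop}

Both inequalities have known counterparts. The number $-2/n$ is the least eigenvalue of the Kneser graph on pairs from $n+2$ points, divided by its degree \cite{Lovasz}, and the expansion of the antisymmetrizer used below is a case of Sasaki's formula \cite{Sasaki}. For product vectors the second inequality becomes \eqref{eq:refinedYang}, which is \cite[Proposition 4]{Chr25}. The idea of looking for an optimal constant among such inequalities was suggested by the work of Hastings-O'Donnell \cite{HO}, who bound quartic Majorana Hamiltonians in terms of the number of modes by means of the Lov\'asz theta function.

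\begin{proof}
Write $\langle\cdot\rangle=\langle F,\cdot\,F\rangle$. Let $i\in\{1,2\}$ and let $j\ne k$ lie in $\{3,\dots,n+2\}$. Permuting the first two or the last $n$ variables changes $F$ only by a sign, so
\begin{equation}\label{eq:table}
\langle\Ex_{ij}\rangle=s,\qquad\langle\Ex_{1j}\Ex_{2k}\rangle=d,\qquad
\langle\Ex_{ij}\Ex_{ik}\rangle=\langle\Ex_{1j}\Ex_{2j}\rangle=-s .
\end{equation}
For the last two we used $\Ex_{ij}\Ex_{ik}=\Ex_{ik}\Ex_{jk}$ and $\Ex_{1j}\Ex_{2j}=\Ex_{2j}\Ex_{12}$.

Sorting permutations by the image of $\{1,2\}$ shows that the orthogonal projection of $F$ onto $\bigwedge^{n+2}\h$ is
\[
\binom{n+2}2^{-1}\Big(1-\sum_j(\Ex_{1j}+\Ex_{2j})+\sum_{j<k}\Ex_{1j}\Ex_{2k}\Big)F .
\]
Hence $1-2ns+\binom n2d\ge0$. We also have $1+2s+d=\langle(1+\Ex_{13})(1+\Ex_{24})\rangle\ge0$, since the two factors are non-negative and commute. Adding $n$ times the latter inequality to the former gives $(n+1)(1+\frac n2d)\ge0$, which is the first claim.

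For the second, let $v_j=(\Ex_{1j}-\Ex_{2j})F$. By \eqref{eq:table}, $\|v_j\|^2=2(1+s)$ and $\langle v_j,v_k\rangle=-2(s+d)$, so
\[
0\le\Big\|\sum_jv_j\Big\|^2=2n\big(1-(n-2)s-(n-1)d\big).\qedhere
\]
\end{proof}

Put $g=\tr(A(1\otimes\gamma_1)A)$, so that $g\le\tr A^2$. Using the first inequality of Proposition \ref{prop:sharp} in place of Proposition \ref{prop:pairs}, we obtain from \eqref{eq:CS} and Proposition \ref{prop:identity} that
\begin{equation}\label{eq:sharpCS}
(\tr A^2)^2\le N\tr A^3+2N(N-2)g .
\end{equation}
Next we apply the second inequality with $n=N$ to $F=\Phi\otimes\Psi$, where $\Phi\in\bigwedge^2\h$ is normalized. In this case $N(N-1)d=\langle\Phi,A\Phi\rangle$ and $Ns=\langle\Phi,(1\otimes\gamma_1)\Phi\rangle$, so by homogeneity
\begin{equation}\label{eq:refinedYang}
\langle\Phi,A\Phi\rangle+(N-2)\langle\Phi,(1\otimes\gamma_1)\Phi\rangle\le N\|\Phi\|^2
\end{equation}
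for all $\Phi\in\bigwedge^2\h$. Summing this over the vectors $\Phi=A(u_x\otimes u_y)$ gives $\tr A^3+(N-2)g\le N\tr A^2$. Together with \eqref{eq:sharpCS} this yields
\begin{equation}\label{eq:final}
(\tr A^2)^2\le N^2\tr A^2+N(N-2)g\le2N(N-1)\tr A^2,
\end{equation}
which is the asserted bound.

For a Slater state, $A$ is twice a projection of rank $\binom N2$, so the bound is attained. Conversely, if $N\ge3$ and the bound is attained, then \eqref{eq:final} forces $g=\tr A^2$. As $1-\gamma_1\ge0$, this means that $(1\otimes(1-\gamma_1))A=0$. Taking the trace gives $(N-1)\tr(\gamma_1(1-\gamma_1))=0$, so $\gamma_1$ is a projection of rank $N$. Since $\Psi\in\bigwedge^N\operatorname{ran}\gamma_1$, it is a Slater state.\hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:truncated}}

Let $t_k=\tr\gamma_1^k$. Since $\gamma_2\Ex=-\gamma_2$, $(1-\Ex)^2=2(1-\Ex)$ and $\Ex$ commutes with $\gamma_1\otimes\gamma_1$, expanding the square gives
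\begin{equation}
\|\gamma_2^{\Psi,T}\|_{\HS}^2=\|\gamma_2\|_{\HS}^2-4\tr\big((\gamma_1\otimes\gamma_1)\gamma_2\big)+2(t_2^2-t_4).
\end{equation}
Let $K=\sum_{j=1}^N(\gamma_1)_j$, where $(\gamma_1)_j$ acts on the $j$-th variable. By Cauchy-Schwarz and \eqref{eq:expectation},
\begin{equation}
t_2^2=\langle\Psi,K\Psi\rangle^2\le\|K\Psi\|^2=t_3+\tr\big((\gamma_1\otimes\gamma_1)\gamma_2\big).
\end{equation}
Moreover $2t_3-t_4\le t_2$, because $\tr(\gamma_1^2(1-\gamma_1)^2)\ge0$. Theorem \ref{thm:sharp} now gives
\begin{equation}
\|\gamma_2^{\Psi,T}\|_{\HS}^2\le2N(N-1)-2t_2^2+2t_2=2(N+t_2-1)(N-t_2).
\end{equation}
The theorem follows, since $t_2\le N$ and $N-t_2=\tr(\gamma_1(1-\gamma_1))$.\hfill$\square$

\end{document}
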